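\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{problem}[definition]{Problem}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\newcommand{\lt}{{L^2(\R^d)}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathbf e}

\begin{document}

\title[Gaussian decay and STFT phase retrieval]{Gaussian decay and the discretization barrier in STFT phase retrieval}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct windows $g\in\lt$ for which the spectrogram $|V_gf|$ determines every $f\in\lt$ up to a global phase, while its samples on \emph{no} set of finite density do so. In particular, neither a uniformly discrete set nor a Gabor frame allows phase retrieval with such a window. These windows are dense in $\lt$, and both $g$ and $\hat g$ decay faster than $e^{-|t|^p}$ for every $p<2$. The exponent $2$ is the threshold: an arbitrarily small random perturbation of a sufficiently fine lattice gives uniqueness simultaneously for \emph{all} nonzero windows with a prescribed Gaussian decay in time and frequency. As a consequence, a single uniformly discrete set gives uniqueness for a Baire-generic window.
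\end{abstract}

\section{Introduction}

The short-time Fourier transform (STFT) of $f\in\lt$ with respect to a window $g\in\lt$ is
$$
V_gf(x,\omega)=\int_{\R^d}f(t)\overline{g(t-x)}e^{-2\pi i\omega\cdot t}\,dt .
$$
STFT phase retrieval asks for the recovery of $f$ from the spectrogram $|V_gf|$, the quantity measured in ptychography. A mild condition on the window guarantees that the full spectrogram determines $f$ up to a global phase \cite{GKR}. A detector, however, records only samples. The \emph{discretization problem} asks whether uniqueness survives when the spectrogram is sampled at a finite rate.

Grohs and Liehr \cite{GL} proved that lattices fail for every window, and asked whether some separated set works for some window. This was answered recently by de Dios Pont, Greilhuber, Liehr and Taylor \cite{DGLT}, who found uniformly discrete uniqueness sets for the Gaussian multiplied by a polynomial. They ask whether their theorem holds for a much larger class of windows. One could hope that it holds whenever the full spectrogram gives uniqueness, so that the barrier of \cite{GL} would be an effect of periodicity alone. We show that this hope is false, and we locate the transition:
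\begin{center}
\emph{Gaussian decay of $g$ and $\hat g$ guarantees that the problem can be discretized,\\ and decay like $e^{-|t|^p}$ with $p<2$ does not.}
\end{center}

\subsection{Main results}
We write $f\sim h$ if $f=\tau h$ for some $\tau\in\C$ with $|\tau|=1$. The following terminology is taken from \cite{GL}.

\begin{definition}
Let $g\in\lt$ and $\Lambda\subseteq\R^{2d}$. The pair $(g,\Lambda)$ is a uniqueness pair if any $f,h\in\lt$ with $|V_gf|=|V_gh|$ on $\Lambda$ satisfy $f\sim h$.
\end{definition}

A set has \emph{finite density} if the number of its points in a ball of radius one is bounded uniformly over all such balls. Equivalently, its upper Beurling density is finite. Every finite union of uniformly discrete sets has this property. Our main result holds in every dimension $d\ge1$.

\begin{theorem}\label{thm:barrier}
There is a dense set of windows $g\in\lt$ with the following properties.
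\begin{enumerate}
\item For some $C>0$ and all $t\in\R^d$,
$$
|g(t)|+|\hat g(t)|\le C\exp\Big(-\frac{|t|^2}{(\log(e+|t|))^{300}}\Big).
$$
\item $(g,\Omega)$ is a uniqueness pair for every nonempty open set $\Omega\subseteq\R^{2d}$.
\item $(g,\Lambda)$ is not a uniqueness pair for any set $\Lambda\subset\R^{2d}$ of finite density.
\end{enumerate}
The real-valued windows in this set are dense in $L^2(\R^d,\R)$. For them, the two signals which violate uniqueness in (3) can be chosen real-valued.
\end{theorem}

The exponent $300$ has not been optimized. The failure in (3) is of the most basic kind: every $\Lambda$ of finite density splits into two parts, on each of which the transforms $V_gf$ of an infinite-dimensional space of signals vanish.

The situation is very different when the phase is available. Every bounded continuous frame can be sampled to a frame \cite{FS}. Since the index set of a Gabor frame has finite density \cite{CDH}, Theorem \ref{thm:barrier} exhibits a continuous Gabor frame which does phase retrieval although none of the frames sampled from it does.

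The logarithm in (1) cannot be removed. For $a>0$ let $\mathcal G_a$ be the space of all $g\in\lt$ with
$$
\|g\|_{\mathcal G_a}\coloneqq\operatorname*{ess\,sup}_{t\in\R^d}\,e^{a|t|^2}\big(|g(t)|+|\hat g(t)|\big)<\infty .
$$
For $a<\pi$ it contains all finite linear combinations of time-frequency shifts of Hermite functions. The union of the spaces $\mathcal G_a$ is the Gelfand--Shilov space $S^{1/2}_{1/2}$.

\begin{theorem}\label{thm:gauss}
For every $a>0$ there is $\delta_0=\delta_0(a,d)>0$ with the following property. Let $0<\delta<\delta_0$ and $0<\gamma\le\frac14$, and let $\xi_k$, $k\in\Z^{2d}$, be independent and uniformly distributed in $[-\gamma,\gamma]^{2d}$. Then, almost surely, the $\frac\delta2$-separated set
$$
\Lambda=\{\delta(k+\xi_k):k\in\Z^{2d}\}
$$
is such that $(g,\Lambda)$ is a uniqueness pair for all nonzero $g\in\mathcal G_a$.
\end{theorem}

Note that $\delta_0$ does not depend on the size $\gamma$ of the perturbation. The two theorems together identify the critical exponent.

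\begin{corollary}
Let $0<p\le2$. The following are equivalent.
\begin{enumerate}
\item Every nonzero window with $|g(t)|+|\hat g(t)|\le Ce^{-c|t|^p}$ for some $C,c>0$ forms a uniqueness pair with some uniformly discrete set.
\item $p=2$.
\end{enumerate}
\end{corollary}

Although the windows of Theorem \ref{thm:barrier} are dense, they are exceptional in the sense of category.

\begin{theorem}\label{thm:generic}
There is a uniformly discrete set $\Lambda\subset\R^{2d}$ such that the windows $g$ for which $(g,\Lambda)$ is a uniqueness pair form a dense $G_\delta$ subset of $\lt$.
\end{theorem}

\subsection{Outline}
Section \ref{sec:prelim} collects facts on time-frequency shifts, the Fock space and measures with few atoms. In Section \ref{sec:main} we first prove Theorem \ref{thm:barrier}, which takes up most of the work, and then Theorems \ref{thm:gauss} and \ref{thm:generic}. Section \ref{sec:conclusion} relates the results and methods to earlier work and states what remains open.

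\section{Preliminaries on time-frequency shifts and the Fock space}\label{sec:prelim}

\subsection{Basic operations}
For $z=(x,\omega)$ and $z'=(x',\omega')$ in $\R^{2d}$ put $\bar z=(x,-\omega)$ and $\sigma(z,z')=\omega\cdot x'-x\cdot\omega'$. The symmetric time-frequency shifts
$$
\rho(z)f(t)=e^{-\pi ix\cdot\omega}e^{2\pi i\omega\cdot t}f(t-x)
$$
satisfy $\rho(z)\rho(z')=e^{\pi i\sigma(z,z')}\rho(z+z')$. We work with
$$
U_gf(z)\coloneqq\langle f,\rho(z)g\rangle=e^{\pi ix\cdot\omega}V_gf(z),
$$
which has the same modulus as the STFT. The next lemma is standard \cite{Folland,Groechenig}. Its second part follows from the first and the orthogonality relations.

\begin{lemma}\label{lem:basic}
Let $f,g,h\in\lt$ and $z=(x,\omega),w,w'\in\R^{2d}$.
\begin{enumerate}
\item $U_{\rho(w')g}(\rho(w)f)(z)=e^{\pi i\sigma(w,w')-\pi i\sigma(z,w+w')}\,U_gf(z-w+w')$.
\item $\int|U_gf(z)|^2e^{2\pi i\sigma(z,w)}\,dz=U_ff(w)\overline{U_gg(w)}$.
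\item $|U_gf(z)|$ is bounded by $\int|f(t)g(t-x)|\,dt$ and by $\int|\hat f(t)\hat g(t-\omega)|\,dt$.
\item If $g$ is real-valued, then $U_g\bar f(z)=\overline{U_gf(\bar z)}$.
\item $U_ff=U_hh$ if and only if $f\sim h$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:continuous}
If $g\ne0$ and $|g(t)|+|\hat g(t)|\le Ce^{-c|t|}$ for some $C,c>0$, then $(g,\Omega)$ is a uniqueness pair for every nonempty open set $\Omega$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:basic}(3), $U_gg$ decays exponentially. By (2) and Fourier inversion, $|U_gf|^2$ is real-analytic for every $f\in\lt$. Taking $f=g$ shows that $U_gg\neq0$ on a dense set. If $|U_gf|=|U_gh|$ on $\Omega$, the same holds everywhere. Then (2) gives $U_ff=U_hh$, so that $f\sim h$.
\end{proof}

\subsection{Fock space}
Let $\varphi(t)=2^{d/4}e^{-\pi|t|^2}$ and $\varphi_w=\rho(w)\varphi$. Then
$$
U_\varphi\varphi_w(z)=k(z,w)\coloneqq\exp\big(-\tfrac\pi2|z-w|^2-\pi i\sigma(z,w)\big).
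$$
By Bargmann's theorem \cite[Section 3.4]{Groechenig}, $U_\varphi$ maps $\lt$ isometrically onto the space of all $F\in L^2(\R^{2d})$ for which $e^{\pi|z|^2/2}F(z)$ is an entire function of $x-i\omega$. This space has reproducing kernel $k$. Let $\mathcal H$ be the space of the dilates $F(\cdot/\sqrt2)$ of its elements, with the norm inherited from $F$. Its reproducing kernel is
$$
\kappa(z,w)=\exp\big(-\tfrac\pi4|z-w|^2-\tfrac{\pi i}2\sigma(z,w)\big).
$$

\begin{lemma}\label{lem:fock}
For $F\in\mathcal H$ and $q\in\R^{2d}$ there is $f\in\lt$ with $U_\varphi f=\kappa(\cdot,q)F$. It satisfies $\|f\|_2\le C\|F\|_{\mathcal H}$ and, for every multi-index $\beta$,
$$
|\partial^\beta U_\varphi f(z)|\le C_\beta(1+|q|)^{|\beta|}e^{-|z-q|^2/2}\|F\|_{\mathcal H}.
$$
\end{lemma}

\begin{proof}
The product $\kappa(z,q)F(z)$ is $e^{-\pi|z|^2/2}$ times an entire function of $x-i\omega$, and it is bounded by $e^{-\pi|z-q|^2/4}\|F\|_{\mathcal H}$. This gives $f$ and the bound on its norm. Now differentiate $U_\varphi f(z)=\int k(z,y)U_\varphi f(y)\,dy$ and use
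$$
|\partial_z^\beta k(z,y)|\le C_\beta(1+|q|+|y-q|+|z-y|)^{|\beta|}e^{-\pi|z-y|^2/2}.
$$
The convolution of the two Gaussians has exponent $\frac\pi6>\frac12$, which leaves room for the polynomial factors.
\end{proof}

\subsection{Measures with few atoms}
Sets of finite density may contain arbitrarily close points, and the next lemma is our tool for dealing with them. Fix an even function $\theta\in C_c^\infty(\R^{2d})$ with $\theta\ge0$, $\|\theta\|_2=1$ and support in $\{|z|\le\frac12\}$, and put $\psi=\theta*\theta$. Let $B_m$ be the closed ball of radius $m$ around the origin. For a complex measure $\nu$ on $B_m$, let $\|\nu\|_*$ be its norm as a functional on $C^m(B_m)$.

\begin{lemma}\label{lem:atoms}
If $\nu$ is supported on at most $m$ points of $B_m$, then $\|\nu\|_*\le C\|\theta*\nu\|_2$, where $C$ depends only on $m$, $d$ and $\theta$.
\end{lemma}

\begin{proof}
Given $z_1,\dots,z_j\in B_m$, every $\Phi\in C^j(B_m)$ agrees at these points with a polynomial of degree less than $j$ whose coefficients are at most $C\|\Phi\|_{C^j}$, with $C$ independent of the points. This follows by induction on $j$: write
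$$
\Phi(z)=\Phi(z_1)+\sum_i(z-z_1)_i\Phi_i(z),\qquad\Phi_i(z)=\int_0^1\partial_i\Phi(z_1+s(z-z_1))\,ds,
$$
and interpolate the functions $\Phi_i\in C^{j-1}(B_m)$ at $z_2,\dots,z_j$.

Since $\int\theta>0$, convolution with $\theta$ is a bijection on the polynomials of degree less than $m$. Hence $\Phi\in C^m(B_m)$ agrees on the support of $\nu$ with $\theta*P$, where the polynomial $P$ has degree less than $m$ and coefficients at most $C\|\Phi\|_{C^m}$. Now $\int\Phi\,d\nu=\int P\cdot(\theta*\nu)$, and $\theta*\nu$ is supported in $B_{m+1}$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\section{Main results}\label{sec:main}

The window in Theorem \ref{thm:barrier} is a sum of Gaussians $\varphi_w$, arranged in faint and increasingly remote groups. Through the term $\varphi_w$, a signal component located near $q+w$ contributes to the STFT near $q$. A large group therefore offers enough degrees of freedom to prescribe the STFT near $q$ on any set of finite density. There are two costs. The components must be amplified, because the group is faint. They are also seen through every other term $\varphi_{w'}$, near the point $q+w-w'$.

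We divide the time-frequency space into two parts so that, for $q$ in either part, these unwanted contributions are very faint or fall into the other part up to Gaussian tails. What is left can be removed by iteration. The iteration converges because the window decays more slowly than a Gaussian, so that the tails are much smaller than the inverse of the amplification.

\subsection{Construction of the window}
Let $\ee=(1,0,\dots,0)\in\R^{2d}$, so that $\bar\ee=\ee$. For $n\ge13$ put
$$
R_n=(n!)^{11},\qquad L_n=R_n/n,\qquad r_n=R_{n-5},\qquad\eps_n=\exp(-R_{n-13}^2),
$$
where the formula for $R_n$ is used for all $n\ge0$. For every fixed $C$ we have
\begin{equation}\label{eq:growth}
R_{n+5}^C\,\eps_n\to0,\qquad\sum_nR_{n+5}^C\,\eps_{n+1}\eps_n^{-2}<\infty,\qquad\sum_nR_n^C\,\eps_n^{-1}e^{-r_n^2/40}<\infty .
\end{equation}

\begin{lemma}\label{lem:groups}
For all large $n$ there are sets $X_n\subset\R^{2d}$ of $n^2$ points such that $W_n\coloneqq X_n\cup\{\bar w:w\in X_n\}$ has the following properties.
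\begin{enumerate}
\item Every $w\in W_n$ satisfies $|w-R_n\ee|\le L_n\log n\le R_n/10$.
\item Every sum $\pm w_1\pm\dots\pm w_j$ with $j\le4$ and $w_i\in W_n$ is either zero or has length at least $nR_{n-1}$.
\item The functions $P_n(z)=n^{-2}\sum_{w\in X_n}e^{-2\pi i\sigma(z,\,w-R_n\ee)/L_n}$ satisfy, for every multi-index $\beta$,
$$
\sup_{|z|\le2R_n}|\partial^\beta(P_n-\psi)(z)|\to0\qquad(n\to\infty).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\hat\psi=\hat\theta^{\,2}\ge0$ and $\psi(0)=1$, we have $\psi(z)=\int e^{-2\pi i\sigma(z,\xi)}p(\xi)\,d\xi$ with a Schwartz probability density $p$. Choose $\xi_1,\dots,\xi_{n^2}$ independently according to $p$ conditioned on $|\xi|\le\log n$. Let $X_n$ consist of the points $R_n\ee+L_n\xi_k$. Then (1) holds.

The coordinates of the $\xi_k$ have densities bounded uniformly in $n$. There are $O(n^8)$ nonzero integer vectors $\alpha$ with $\sum_k|\alpha_k|\le4$. With probability $1-O(1/n)$, therefore, every coordinate of each of the sums $\sum_k\alpha_k\xi_k$ has modulus at least $n^{-9}$. In this event the points of $X_n$ are distinct and (2) holds. Indeed, if the signs do not add up to zero, the sum has length at least $R_n/2$ by (1). Otherwise its time part is $L_n$ times the time part of some $\sum\alpha_k\xi_k$, and its frequency part is $L_n$ times the frequency part of some $\sum\alpha_k'\xi_k$, where $\alpha,\alpha'$ are integer vectors of $\ell^1$-norm at most $4$. Either $\alpha=\alpha'=0$, or the length is at least $L_nn^{-9}=nR_{n-1}$.

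Fix $\beta$. The expectation of $\partial^\beta P_n$ converges uniformly to $\partial^\beta\psi$. By Hoeffding's inequality, $\partial^\beta P_n(z)$ deviates from its expectation by more than $n^{-1/4}$ with probability at most $4\exp(-c_\beta n^{3/2}(\log n)^{-2|\beta|})$. The ball $|z|\le2R_n$ has a $\frac1n$-net of $e^{O(n\log n)}$ points, and $\partial^\beta P_n$ has Lipschitz constant $O((\log n)^{|\beta|+1})$. Hence the supremum in (3) tends to zero in probability. If $m_n\to\infty$ slowly enough, then with probability at least $\frac12$ it is at most $1/m_n$ for all $|\beta|\le m_n$. For large $n$ we can thus pick an outcome with all the required properties.
\end{proof}

Let $W_0\subset\R^{2d}$ be any finite set invariant under $w\mapsto\bar w$, and let $c_w$, $w\in W_0$, be any complex numbers. Choose $n_1$ so large that Lemma \ref{lem:groups} applies for $n\ge n_1$ and that $|w|\le R_{n_1-1}$ on $W_0$. Put $W=W_0\cup\bigcup_{n\ge n_1}W_n$ and $c_w=\eps_n$ for $w\in W_n$. Our window is
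\begin{equation}\label{eq:window}
g=\sum_{w\in W}c_w\varphi_w .
\end{equation}
The \emph{level} $\ell(w)$ of $w\in W$ is the index $j$ with $w\in W_j$. For $l\ge n_1$, all points of level less than $l$ have length at most $1.1R_{l-1}$.

\begin{lemma}\label{lem:decay}
The window \eqref{eq:window} satisfies the bound in Theorem \ref{thm:barrier}(1).
\end{lemma}

\begin{proof}
Let $|t|$ be large and let $n$ be the least index with $R_n>|t|/3$. For $w$ of level less than $n$, both $|\varphi_w(t)|$ and $|\widehat{\varphi_w}(t)|$ are at most $2^{d/4}e^{-\pi(|t|-1.1R_{n-1})^2}\le2^{d/4}e^{-|t|^2}$, and the coefficients $c_w$ are summable. The remaining terms contribute at most $C\sum_{j\ge n}j^2\eps_j\le C\eps_n^{1/2}$. Finally, $n\le\log|t|$ and $R_{n-13}\ge n^{-143}R_n$, so that $\eps_n^{1/2}\le\exp\big(-\frac1{18}|t|^2(\log|t|)^{-286}\big)$.
\end{proof}

\subsection{Interpolation on sets of finite density}
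In this subsection and the next, $g$ is the window \eqref{eq:window} and $\Lambda$ is a set with at most $m$ points in every closed ball of radius one. Constants $C,c>0$ depend only on $d$, $m$, $\theta$ and $g$, and may change from line to line.

For $q\in\Z^{2d}$ let $I_q=q+[-1,1]^{2d}$. Let $\mathcal D_q$ be the Banach space of $C^m$ functions on $\R^{2d}$ supported in $I_q$, and write $\|\Phi\|$ for the $C^m$ norm.

\begin{proposition}\label{prop:interpolation}
For all sufficiently large $n$, all $q\in\Z^{2d}$ and all $\Phi\in\mathcal D_q$, there are $F_w\in\mathcal H$, $w\in X_n$, with $\|F_w\|_{\mathcal H}\le C(R_n+|q|)^m\|\Phi\|$ and
$$
\sum_{w\in X_n}e^{-2\pi i\sigma(\lambda,w)}F_w(\lambda)=\Phi(\lambda),\qquad\lambda\in\Lambda .
$$
\end{proposition}

\begin{proof}
For a finitely supported sequence $b=(b_\lambda)_{\lambda\in\Lambda}$ put
$$
G_w=\sum_\lambda b_\lambda e^{2\pi i\sigma(\lambda,w)}\kappa(\cdot,\lambda),\qquad B(b)=n^{-2}\sum_{w\in X_n}\|G_w\|_{\mathcal H}^2 .
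$$
For $F\in\mathcal H$ we have $\langle F,G_w\rangle=\sum_\lambda\overline{b_\lambda}e^{-2\pi i\sigma(\lambda,w)}F(\lambda)$. By the Riesz representation theorem in $\mathcal H^{X_n}$, it suffices to show that
\begin{equation}\label{eq:dual}
\Big|\sum_\lambda\overline{b_\lambda}\Phi(\lambda)\Big|\le C(R_n+|q|)^m\|\Phi\|\,B(b)^{1/2}.
\end{equation}

\textbf{Step 1: clusters.} Write $L=L_n$ and assume $L\ge m$. Join two points of $\Lambda$ if their distance is at most $1/L$, and call the connected components clusters. A connected set of $m+1$ points would lie in a ball of radius one. So every cluster $\Gamma$ has at most $m$ points, and they lie within $m/L$ of a base point $z_\Gamma\in\Gamma$. Define measures on $B_m$ by
$$
\nu_\Gamma=\sum_{\lambda\in\Gamma}b_\lambda e^{i\alpha_\Gamma(\lambda)}\delta_{L(\lambda-z_\Gamma)},\qquad\alpha_\Gamma(\lambda)=2\pi\sigma(\lambda,R_n\ee)+\tfrac\pi2\sigma(\lambda,z_\Gamma).
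$$
Expanding the norms gives
$$
B(b)=\sum_{\lambda,\mu}\overline{b_\lambda}b_\mu\,e^{-2\pi i\sigma(\lambda-\mu,R_n\ee)}P_n(L(\lambda-\mu))\,\kappa(\lambda,\mu).
$$
Substitute $\lambda=z_\Gamma+y/L$ and $\mu=z_{\Gamma'}+y'/L$, and write $\Delta=z_\Gamma-z_{\Gamma'}$. Then
\begin{equation}\label{eq:form}
B(b)=\sum_{\Gamma,\Gamma'}\iint P_n(L\Delta+y-y')\,H_{\Gamma\Gamma'}(y,y')\,d\overline{\nu_\Gamma}(y)\,d\nu_{\Gamma'}(y'),
\end{equation}
where $H_{\Gamma\Gamma'}(y,y')$ is the exponential of
$$
-\frac\pi4\Big|\Delta+\frac{y-y'}L\Big|^2+\frac{\pi i}2\Big(\frac{\sigma(y+y',\Delta)}L-\frac{\sigma(y,y')}{L^2}-\sigma(z_\Gamma,z_{\Gamma'})\Big).
$$
In the norm of $C^{2m}(B_m\times B_m)$, the function $H_{\Gamma\Gamma'}$ is at most $Ce^{-|\Delta|^2/2}$, and $H_{\Gamma\Gamma}-1$ is at most $CL^{-2}$.

\textbf{Step 2: a lower bound for $B(b)$.} The integral of a kernel against $\overline{\nu_\Gamma}\otimes\nu_{\Gamma'}$ is bounded by its $C^{2m}$ norm times $C\|\nu_\Gamma\|_*\|\nu_{\Gamma'}\|_*$. We replace $P_n$ by $\psi$ in \eqref{eq:form}. The $C^{2m}$ norm of $(P_n-\psi)(L\Delta+y-y')$ is $o(1)$ uniformly for $|\Delta|\le n$, by Lemma \ref{lem:groups}(3). It is $O((\log n)^{2m})$ for all $\Delta$, by Lemma \ref{lem:groups}(1). Hence the replacement changes \eqref{eq:form} by at most
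$$
o(1)\sum_{\Gamma,\Gamma'}e^{-|z_\Gamma-z_{\Gamma'}|^2/4}\|\nu_\Gamma\|_*\|\nu_{\Gamma'}\|_*\le o(1)\sum_\Gamma\|\nu_\Gamma\|_*^2 .
$$
Here we used Schur's test and the fact that the base points belong to $\Lambda$. After the replacement, the terms with $\Gamma\ne\Gamma'$ vanish, because $\psi$ is supported in the unit ball. The term with $\Gamma=\Gamma'$ equals $\|\theta*\nu_\Gamma\|_2^2+O(L^{-2})\|\nu_\Gamma\|_*^2$. By Lemma \ref{lem:atoms}, for large $n$,
\begin{equation}\label{eq:lower}
B(b)\ge c\sum_\Gamma\|\nu_\Gamma\|_*^2 .
\end{equation}

\textbf{Step 3: conclusion.} We have
$$
\sum_\lambda\overline{b_\lambda}\Phi(\lambda)=\sum_\Gamma\int(\Phi e^{i\alpha_\Gamma})(z_\Gamma+y/L)\,d\overline{\nu_\Gamma}(y).
$$
Only the at most $C$ clusters which meet $I_q$ contribute. For these, the integrand has $C^m$ norm at most $C(R_n+|q|)^m\|\Phi\|$. So \eqref{eq:dual} follows from \eqref{eq:lower}.
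\end{proof}

\begin{corollary}\label{cor:correction}
For $n,q,\Phi$ as in Proposition \ref{prop:interpolation}, there are $\eta\in\lt$ and $E\in C^m(\R^{2d})$ such that $U_g\eta=\Phi+E$ on $\Lambda$ and
\begin{equation}\label{eq:eta}
\|\eta\|_2\le(R_n+|q|)^C\eps_n^{-1}\|\Phi\|.
\end{equation}
Moreover, for every $p\in\Z^{2d}$,
\begin{equation}\label{eq:error}
\|E\|_{C^m(I_p)}\le\|\Phi\|\sum_{w\in X_n}\sum_{w'\in W\setminus\{w\}}(|q|+|w|+|w'|)^C\,\frac{|c_{w'}|}{\eps_n}\,e^{-|p-(q+w-w')|^2/4}.
\end{equation}
\end{corollary}

\begin{proof}
Apply Proposition \ref{prop:interpolation} to $\Phi/\kappa(\cdot,q)$, whose norm is at most $C(1+|q|)^m\|\Phi\|$. Lemma \ref{lem:fock} provides $f_w$ with $U_\varphi f_w=\kappa(\cdot,q)F_w$. Put $\eta=\eps_n^{-1}\sum_{w\in X_n}\rho(w)f_w$. Then \eqref{eq:eta} holds, and Lemma \ref{lem:basic}(1) gives
$$
U_g\eta(z)=\sum_{w\in X_n}\sum_{w'\in W}\frac{\overline{c_{w'}}}{\eps_n}\,e^{\pi i\sigma(w,w')-\pi i\sigma(z,w+w')}\,U_\varphi f_w(z-w+w').
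$$
The terms with $w'=w$ add up to $\kappa(z,q)\sum_we^{-2\pi i\sigma(z,w)}F_w(z)$, which equals $\Phi(z)$ for $z\in\Lambda$. Let $E$ be the sum of the other terms. The derivative bounds of Lemma \ref{lem:fock} yield \eqref{eq:error}.
\end{proof}

\subsection{Splitting the time-frequency space}
Let $n_0$ be a large even integer, to be fixed in Lemma \ref{lem:contraction}. In particular, we require that $n_0-4\ge n_1$ and that Corollary \ref{cor:correction} applies for all $n\ge n_0-4$. No constant below depends on $n_0$.

A \emph{center of level $N$} is a difference $v=w_1-w_2$ of distinct points of $W$ such that
$$
\ell(w_1)\text{ is even},\qquad\ell(w_1)\ge n_0,\qquad N=\max\{\ell(w_1),\ell(w_2)\}.
$$
By Lemma \ref{lem:groups}, it satisfies $NR_{N-1}\le|v|\le1.2R_N$. Let $S_1$ be the union, over all $N$ and all centers $v$ of level $N$, of the closed balls of radius $2r_N$ around $v$. Let $S_0=\R^{2d}\setminus S_1$. Both sets are invariant under $z\mapsto\bar z$, and both contain arbitrarily large balls. Put
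$$
Z_i=\{q\in\Z^{2d}:I_q\cap S_i\ne\emptyset\},\qquad i=0,1 .
$$
Separately for $i=0$ and $i=1$, we attach to each $q\in Z_i$ an index $n(q)$ and a weight $A(q)\geq1$.
\begin{itemize}
\item \emph{The case $i=0$.} Let $n(q)$ be the least even $n\ge n_0$ with $|q|\le r_n$, and put $A(q)=\eps_{n(q)}^{-2}$.
\item \emph{The case $i=1$.} Fix a center $v=w_1-w_2$, of level $N$ say, with $|q-v|\le3r_N$. We call $N$ the level of $q$ and note that
\begin{equation}\label{eq:annulus}
(N-1)R_{N-1}\le|q|\le2R_N .
\end{equation}
The interval $[N-4,N-1]$ contains two odd integers. Let $n(q)$ be one which differs from $\ell(w_2)$, and put $A(q)=\eps_{N-1}^{-2}$.
\end{itemize}
In both cases $|q|\le R_{n(q)+5}$ and $A(q)\ge\eps_{n(q)}^{-2}$. Fix a smooth partition of unity $\chi_q=\chi_0(\cdot-q)$, $q\in\Z^{2d}$, with $\chi_q$ supported in $I_q$. Then $\sum_{q\in Z_i}\chi_q=1$ on $S_i$.

\begin{lemma}\label{lem:contraction}
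If $n_0$ is large enough, the following holds for $i\in\{0,1\}$, $q\in Z_i$ and $\Phi\in\mathcal D_q$. The functions $\eta$ and $E$ given by Corollary \ref{cor:correction} with $n=n(q)$ satisfy
$$
\|\eta\|_2\le A(q)\|\Phi\|,\qquad\sum_{p\in Z_i}A(p)\|\chi_pE\|\le\tfrac12A(q)\|\Phi\| .
$$
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:eta} and \eqref{eq:growth}. For the second, let $w\in X_n$ and let $w'\ne w$ be a point of $W$ of level $j$. Put $y=q+w-w'$ and
$$
T(y)=\sum_{p\in Z_i}A(p)e^{-|p-y|^2/4}.
$$
Let $J=\max\{n,j\}$ if $i=0$. Let $J=\max\{N,j\}$ if $i=1$, where $N$ is the level of $q$. Then $J\ge n_0$ and $|q|+|w|+|w'|\le5R_J$. For a given $j$ there are at most $R_J^C$ pairs $(w,w')$. Setting $\eps_0=1$, we see from \eqref{eq:error} that it suffices to prove
\begin{equation}\label{eq:goal}
\sum_jR_J^C\,\frac{\eps_j}{\eps_n}\,\max_{w,w'}T(y)\le o(1)A(q)
\end{equation}
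as $n_0\to\infty$, uniformly in $q$.

\textbf{Step 1: Gaussian tails.} We claim that
\begin{equation}\label{eq:tail}
\sum_{p\in Z_i,\ |p-y|\ge r_J/2}A(p)e^{-|p-y|^2/4}\le e^{-r_J^2/40}.
\end{equation}
For $p$ in this sum, let $l\ge J$ be minimal with $|p|\le R_{l+1}$. For both values of $i$, the definition of the weight gives $A(p)\le\eps_{l+7}^{-2}=\exp(2R_{l-6}^2)$. Moreover $|p-y|\ge R_{l-5}/2$. This is the hypothesis if $l=J$, and if $l>J$ it follows from $|p|>R_l$ and $|y|\le5R_J$. Hence $A(p)\le e^{|p-y|^2/8}$, and \eqref{eq:tail} follows.

\textbf{Step 2: the case $i=0$.} Since $n$ is even, $w-w'$ is a center of level $J$. The point $y$ lies within $|q|\le r_J$ of it. Every $p\in Z_0$ has distance at least $2r_J-\sqrt{2d}$ from this center, so $|p-y|\ge r_J/2$. Thus $T(y)\le e^{-r_J^2/40}$. Each value of $J$ arises from at most $J+1$ values of $j$, so \eqref{eq:goal} follows from \eqref{eq:growth}.

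\textbf{Step 3: the case $i=1$ and $j\le n$.} Here $J=N$. We show that $|p-y|\ge r_N$ for every $p\in Z_1$. Let $v=w_1-w_2$ and $v'=w_1'-w_2'$ be the centers attached to $q$ and $p$. Let $N'$ be the level of $v'$, and put $N^*=\max\{N,N'\}$. Consider
$$
D=v+w-w'-v'=w_1-w_2-w_1'+w_2'+w-w',
$$
and let $D_l$ be the sum of those of the six terms which have level $l$.

The index $n$ is odd and differs from $\ell(w_2)$. So none of $w_1,w_2,w_1'$ has level $n$, and $D_n$ is one of
$$
w,\qquad w-w',\qquad w+w_2',\qquad w-w'+w_2' .
$$
None of these is zero, by $w\ne w'$ and Lemma \ref{lem:groups}(1). If $N'>N$, then also $D_{N'}\ne0$, since it consists of the terms of $-v'$ of level $N'$. Hence the largest $l$ with $D_l\neq0$ satisfies $l\ge n$ and $l\ge N^*-4$.

This $D_l$ has at most four terms, so $|D_l|\ge lR_{l-1}$ by Lemma \ref{lem:groups}(2). The terms of lower level have total length at most $7R_{l-1}$. Therefore $|D|\ge(l-7)R_{l-1}\ge7r_{N^*}$, and
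$$
|p-y|\ge|D|-|q-v|-|p-v'|\ge r_{N^*}\ge r_N .
$$
By \eqref{eq:tail} and \eqref{eq:growth}, the indices $j\le n$ contribute at most $R_N^C\eps_N^{-1}e^{-r_N^2/40}=o(1)$ to \eqref{eq:goal}.

\textbf{Step 4: the case $i=1$ and $j>n$.} If $p\in Z_1$ and $|p-y|<r_J/2$, then $|p|\le6R_J$, so $p$ has level at most $J$ by \eqref{eq:annulus}. Together with \eqref{eq:tail}, this gives $T(y)\le C\eps_{J-1}^{-2}$.

There are at most four indices with $n<j\le N$, and for them $T(y)\le CA(q)$. They contribute at most $R_{n+5}^C\eps_{n+1}\eps_n^{-1}A(q)$. Since $\eps_n^{-1}\le A(q)$, the indices $j>N$ contribute at most $A(q)\sum_{j>N}R_j^C\eps_j\eps_{j-1}^{-2}$. Both quantities are $o(1)A(q)$ by \eqref{eq:growth}.
\end{proof}

We now fix $n_0$, and with it the partition $\R^{2d}=S_0\cup S_1$.

\begin{theorem}\label{thm:split}
Let $i\in\{0,1\}$ and $\lambda_0\in\Lambda\cap S_i$. There is $u\in\lt$ with $U_gu(\lambda_0)=1$ and $U_gu(\lambda)=0$ for all other $\lambda\in\Lambda\cap S_i$.
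\end{theorem}

\begin{proof}
Consider families $\mathbf\Phi=(\Phi_q)_{q\in Z_i}$ with $\Phi_q\in\mathcal D_q$ and
$$
\|\mathbf\Phi\|_A=\sum_{q\in Z_i}A(q)\|\Phi_q\|<\infty .
$$
Apply Lemma \ref{lem:contraction} to each $\Phi_q$, obtaining $\eta_q$ and $E_q$. Put $\eta=\sum_q\eta_q$ and $\Phi_p'=-\sum_q\chi_pE_q$ for $p\in Z_i$. These series converge absolutely, and
$$
\|\eta\|_2\le\|\mathbf\Phi\|_A,\qquad\|\mathbf\Phi'\|_A\le\tfrac12\|\mathbf\Phi\|_A .
$$
Since $\sum_{p\in Z_i}\chi_p=1$ on $S_i$, we have
$$
U_g\eta=\sum_{q\in Z_i}\Phi_q-\sum_{p\in Z_i}\Phi_p'\qquad\text{on }\Lambda\cap S_i .
$$
Choose $\Psi\in C_c^\infty(\R^{2d})$ equal to $1$ at $\lambda_0$ and to $0$ at all other points of $\Lambda$. Start with $\Phi_q=\chi_q\Psi$ and iterate the step $\mathbf\Phi\mapsto\mathbf\Phi'$. The resulting functions $\eta$ sum in $\lt$ to a function $u$. By telescoping, $U_gu=\Psi$ on $\Lambda\cap S_i$.
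\end{proof}

\subsection{Consequences for STFT phase retrieval}

\begin{proof}[Proof of Theorem \ref{thm:barrier}]
Finite linear combinations of the $\varphi_w$ are dense in $\lt$, and the part of \eqref{eq:window} of positive level tends to zero as $n_1\to\infty$. So the nonzero windows of the form \eqref{eq:window} are dense. Since $\overline{\varphi_w}=\varphi_{\bar w}$, the part of positive level is real-valued, and the real part of a finite combination is again a finite combination. So the real-valued windows of this form are dense in $L^2(\R^d,\R)$. Properties (1) and (2) follow from Lemmas \ref{lem:decay} and \ref{lem:continuous}.

For (3), let $\Lambda$ have finite density. After enlarging it, we may assume that it is invariant under $z\mapsto\bar z$. Choose a translate $\Lambda'$ of $\Z^{2d}$ disjoint from $\Lambda$, and let $S_0,S_1$ be the partition constructed for $\Lambda\cup\Lambda'$. Each $S_i$ contains infinitely many points of $\Lambda'$. Applying Theorem \ref{thm:split} to these points shows that the spaces
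$$
Y_i=\{u\in\lt:U_gu=0\text{ on }\Lambda\cap S_i\},\qquad i=0,1,
$$
are infinite-dimensional. Choose linearly independent $u_0\in Y_0$ and $u_1\in Y_1$, and put
$$
f=u_0+u_1,\qquad h=u_0-u_1 .
$$
At each point of $\Lambda$, one of $U_gu_0$ and $U_gu_1$ vanishes. Hence $|V_gf|=|V_gh|$ on $\Lambda$, whereas $f\nsim h$.

If $g$ is real-valued, then $Y_0$ and $Y_1$ are invariant under complex conjugation by Lemma \ref{lem:basic}(4). They are then spanned by their real-valued elements, so $u_0$ and $u_1$ can be chosen real-valued.
\end{proof}

\subsection{Windows with Gaussian decay}
We turn to Theorem \ref{thm:gauss}. The notation from here on is independent of the preceding subsections. The argument follows the scheme of \cite{DGLT}: a Remez-type inequality is combined with a finite-dimensional approximation and a count of sign patterns. We begin with the inequality.

\begin{lemma}\label{lem:remez}
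There is an absolute constant $C_0$ with the following property. Let $\nu$ be a probability measure on $[-1,1]$ with $\int\log^+\frac1{|x-s|}\,d\nu(x)\le3$ for all $s\in\R$. Let $F$ be holomorphic with $|F|\le1$ on the polydisc $\{\zeta\in\C^n:|\zeta_j|<4\}$. Then, for every $x_0\in[-1,1]^n$,
$$
\int\log\frac1{|F|}\,d\nu^{\otimes n}\le C_0^n\log\frac1{|F(x_0)|}.
$$
\end{lemma}

\begin{proof}
By Tonelli's theorem we can treat one variable at a time. So let $n=1$ and $F\not\equiv0$. The Blaschke factorization gives $\log(1/|F|)=H+\sum_jG(\cdot,\zeta_j)$. Here $H\ge0$ is harmonic, $G$ is the Green function of the disc, and the $\zeta_j$ are the zeros of $F$. It suffices to prove the inequality for each summand.

For $H$, and for $G(\cdot,\zeta_j)$ with $|\zeta_j|\ge2$, it follows from Harnack's inequality in the disc of radius $2$. If $|\zeta_j|<2$, then $G(x_0,\zeta_j)$ is bounded below by an absolute positive constant, while $G(x,\zeta_j)\le\log(8/|x-\zeta_j|)$ has $\nu$-integral at most $3+\log8$.
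\end{proof}

Let $\mathcal Q$ be the set of all functions
$$
Q=|U_{g_1}f_1|^2-|U_{g_2}f_2|^2,\qquad\|f_j\|_2\le1,\quad\|g_j\|_{\mathcal G_a}\le1 .
$$

\begin{proposition}\label{prop:norming}
There are $K,\delta_0>0$, depending only on $a$ and $d$, such that for $\Lambda$ as in Theorem \ref{thm:gauss} the following holds almost surely. For all large integers $J$, with $R=\delta J$ and $I=[-R,R]^{2d}$, every $Q\in\mathcal Q$ satisfies
$$
\max_{\Lambda\cap I}|Q|\le e^{-KR^2}\quad\Longrightarrow\quad\max_I|Q|\le e^{-R^2}.
$$
\end{proposition}

\begin{proof}
All constants in this proof depend only on $a$ and $d$. Assume $R\ge1$. The $N=(2J-1)^{2d}$ points $\lambda_k=\delta(k+\xi_k)$ with $\|k\|_\infty<J$ lie in $I$. Let $\mu$ be the average of their laws. It is the dilate by $R$ of $\nu^{\otimes2d}$, where $\nu$ is the uniform distribution on the union of the intervals $[\frac{k-\gamma}J,\frac{k+\gamma}J]$, $|k|<J$.

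For large $J$, the measure $\nu$ satisfies the hypothesis of Lemma \ref{lem:remez}. Indeed, the at most five intervals with midpoint within $2/J$ of $s$ contribute at most $5(1+\log(J/\gamma))/J$. The others contribute at most $\frac2J\sum_{l\ge1}\log^+(J/l)\le2$.

\textbf{Step 1: $Q$ is not too small on half of the cube.} If $\|g\|_{\mathcal G_a}\le1$, then $|U_gg(z)|\le Ce^{-a|z|^2/4}$ by Lemma \ref{lem:basic}(3). By Lemma \ref{lem:basic}(2) and Fourier inversion, every $Q\in\mathcal Q$ extends to an entire function on $\C^{2d}$ with $|Q(\zeta)|\le Ce^{4\pi^2|\zeta|^2/a}$. So there is $K_1\ge0$ such that Lemma \ref{lem:remez} applies to $F(\zeta)=e^{-K_1R^2}Q(R\zeta)$. Put $K=2C_0^{2d}(K_1+1)+2$ and $\tau=e^{-KR^2}$. The lemma and Markov's inequality show that
\begin{equation}\label{eq:half}
\max_I|Q|>e^{-R^2}\quad\Longrightarrow\quad\mu\{|Q|\ge4\tau\}\ge\tfrac12 .
\end{equation}

\textbf{Step 2: approximation.} Let $\Pi$ be the orthogonal projection onto the span of the Hermite functions of total degree at most $T$. For $s>0$,
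$$
\|(1-\Pi)\varphi_w\|_2^2=e^{-\pi|w|^2}\sum_{j>T}\frac{(\pi|w|^2)^j}{j!}\le e^{-sT+\pi(e^s-1)|w|^2}.
$$
If $\|g\|_{\mathcal G_a}\le1$, then Lemma \ref{lem:basic}(3) gives $|U_\varphi g(w)|\le Ce^{-\alpha|w|^2}$ with $\alpha=\frac{a\pi}{2(a+\pi)}$. Choose $s$ with $\pi(e^s-1)=\alpha/2$. From the inversion formula $g=\int U_\varphi g(w)\varphi_w\,dw$ we obtain
$$
\|(1-\Pi)\rho(z)g\|_2\le C\int e^{-\alpha|w|^2}\|(1-\Pi)\varphi_{z+w}\|_2\,dw\le Ce^{-sT/2+\alpha|z|^2/2}.
$$
For $\|f\|_2\le1$ we also have
$$
|U_gf(z)-U_{\Pi g}(\Pi f)(z)|\le\|(1-\Pi)\rho(z)g\|_2+\|(1-\Pi)g\|_2 .
$$
Take $T=\lceil K_2R^2\rceil$ with $K_2$ large. Then replacing $f_1,f_2,g_1,g_2$ by their projections changes $Q$ by at most $\tau/2$ on $I$.

Quadruples of functions in the range of $\Pi$ are parametrized by the real and imaginary parts $\vartheta\in\R^D$ of their Hermite coefficients, where $D\le K_3R^{2d}$. Let $Q_\vartheta$ be the corresponding difference of squared spectrograms. For fixed $z$, $Q_\vartheta(z)$ is a polynomial of degree $4$ in $\vartheta$. For every $Q\in\mathcal Q$ there is a rational $\vartheta$ with $|Q-Q_\vartheta|\le\tau$ on $I$.

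Let $\mathcal A$ be the countable family of those sets $\{z\in I:|Q_\vartheta(z)|>2\tau\}$, with $\vartheta$ rational, which have $\mu$-measure at least $\frac12$. By \eqref{eq:half}, the implication in the proposition holds for all $Q\in\mathcal Q$ as soon as every set in $\mathcal A$ contains one of the points $\lambda_k$.

\textbf{Step 3: hitting all sets in $\mathcal A$.} Let $\mathcal E$ be the event that some set in $\mathcal A$ contains no $\lambda_k$. Let $(\lambda_k')$ be an independent copy of $(\lambda_k)$. Let $\mathcal E'$ be the event that some set in $\mathcal A$ contains no $\lambda_k$ and at least $N/4$ of the $\lambda_k'$. The number of $\lambda_k'$ in a given set of $\mathcal A$ has mean at least $N/2$ and variance at most $N/4$. So Chebyshev's inequality gives $\mathbb P(\mathcal E)\le2\,\mathbb P(\mathcal E')$ for $N\ge8$.

Warren's theorem \cite[Theorem 3]{Warren} states that $M\ge D$ real polynomials of degree at most $r$ in $D$ variables realize at most $(4erM/D)^D$ sign patterns in $\{+,-\}^M$. The same bound holds for the patterns of the conditions ``$>0$'' and ``$\le0$'', as one sees by subtracting a small positive constant. Apply this to the polynomials $\vartheta\mapsto Q_\vartheta(z)^2-4\tau^2$. If $2N\geq D$, the family $\mathcal A$ cuts out at most $(64eN/D)^D$ subsets from any $2N$ points.

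Exchanging each pair $\lambda_k,\lambda_k'$ independently with probability $\frac12$ preserves the joint law. Given the unordered pairs, each of these subsets produces the event $\mathcal E'$ with probability at most $2^{-N/4}$. Hence
$$
\mathbb P(\mathcal E)\le2\,(64eN/D)^D\,2^{-N/4}.
$$
We have $N/D\ge K_3^{-1}\delta^{-2d}$. If $\delta_0$ is small enough, the bound is therefore at most $2\cdot2^{-N/8}$. This is summable in $J$, and the Borel--Cantelli lemma finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
Fix an outcome for which the conclusion of Proposition \ref{prop:norming} holds. Let $0\ne g\in\mathcal G_a$, and suppose that $|V_gf|=|V_gh|$ on $\Lambda$. A positive multiple of $|V_gf|^2-|V_gh|^2$ belongs to $\mathcal Q$ and vanishes on $\Lambda$. Letting $J\to\infty$ shows that it vanishes identically. Lemma \ref{lem:continuous} gives $f\sim h$.
\end{proof}

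\subsection{Generic windows}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Take $\Lambda$ from Theorem \ref{thm:gauss} with $a=1$. The space $\mathcal G_1$ contains the Hermite functions $H_\alpha$, so the windows forming a uniqueness pair with $\Lambda$ are dense.

Write $f_{\alpha\beta}=\langle f,H_\alpha\rangle\overline{\langle f,H_\beta\rangle}$. Then $f\nsim h$ if and only if $f_{\alpha\beta}\ne h_{\alpha\beta}$ for some $\alpha,\beta$. So the remaining windows form the union over $\alpha,\beta$ and $j\geq1$ of the sets $\mathcal N_{\alpha\beta j}$ of all $g$ for which there are $f,h$ in the closed unit ball of $\lt$ with
$$
|V_gf|=|V_gh|\text{ on }\Lambda,\qquad|f_{\alpha\beta}-h_{\alpha\beta}|\ge1/j .
$$
Both conditions pass to the limit if the windows converge in norm and the signals converge weakly. By weak compactness of the unit ball, every $\mathcal N_{\alpha\beta j}$ is closed.
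\end{proof}

\section{Conclusions and open problems}\label{sec:conclusion}

\subsection{Earlier barriers}
Non-uniqueness on lattices was shown in \cite{AW} for the Gaussian and in \cite{GL} for all windows. Those counterexamples use the fact that a lattice lies on equidistant parallel lines. Theorem \ref{thm:barrier} assumes no structure of the sampling set. In view of Theorem \ref{thm:gauss}, a barrier of this kind must depend on the window.

In frame-theoretic terms, we disprove the complement property, which is a well-known necessary condition for phase retrieval \cite{BCE,CCD}. Three ingredients of the construction have precedents. Gaining density by using several channels is the principle behind Gabor superframes \cite{Balan}. Generators assembled from small, remote pieces are familiar from completeness problems for translates \cite{Olevskii}, where they serve to prove completeness rather than to destroy it. The polynomial interpolation in Lemma \ref{lem:atoms} is an elementary substitute for Kergin interpolation \cite{Kergin}.

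\subsection{Comparison to previous uniqueness results}
For a large class of analytic windows, uniqueness is known on square-root lattices \cite{GLsqrt}, whose density is infinite. For the Gaussian, a union of three perturbed lattices suffices \cite{GLR}. This set has finite density but is not separated. Lattices suffice if several suitable windows are used \cite{GLRmulti,SZ}.

The result closest to Theorem \ref{thm:gauss} is that of \cite{DGLT}, for a Gaussian multiplied by a polynomial. Its authors obtain an explicit separation constant, which we do not, and remark that one set can serve all polynomials. The use of Warren's theorem and a Vapnik--Chervonenkis argument in this problem is due to them, and the symmetrization in Step 3 of Proposition \ref{prop:norming} is the classical one for $\eps$-nets \cite{HW}. We replace their polynomial structure by the growth of the complexified spectrogram, include the window among the unknown parameters, and use Lemma \ref{lem:remez} to allow arbitrarily small perturbations of a lattice. Their question about larger classes of windows thus has a positive answer for $S^{1/2}_{1/2}$ and for generic windows. It has a negative answer for every Gelfand--Shilov space $S^s_s$ with $s>\frac12$.

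\subsection{Open problems}
Our results determine the critical exponent, but they leave a power of a logarithm undecided. It enters because the number of points in each group $X_n$ has to exceed $\log R_n$ for Lemma \ref{lem:groups}(3).

\begin{problem}
Does Theorem \ref{thm:barrier} hold with the decay $e^{-\epsilon(|t|)|t|^2}$, for every positive function $\epsilon$ which decreases to zero?
\end{problem}

Gaussian decay is sufficient for an individual window, but by Theorem \ref{thm:generic} it is not necessary. The present methods do not decide the case of the standard windows with exponential decay.

\begin{problem}
Let $g(t)=e^{-|t|}$ or $g(t)=1/\cosh(\pi t)$. Is there a uniformly discrete set $\Lambda\subset\R^2$ such that $(g,\Lambda)$ is a uniqueness pair?
\end{problem}

\end{document}
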